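\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\tw}{{\mathbf{tw}}}
\newcommand{\Ccol}{C_{\mathrm{col}}}
\newcommand{\cB}{\mathcal{B}}

\newcommand{\defproblem}[3]{
  \vspace{3mm}
\noindent\fbox{
  \begin{minipage}{0.96\textwidth}
  #1\\
  {\bf Input:} #2\\
  {\bf Question:} #3
  \end{minipage}
  }
  \vspace{3mm}
}

\begin{document}

\title{Small Circuits for Patterns of Large Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed graph $H$, called the pattern, we study the size of bounded-depth Boolean circuits for two problems on $n$-vertex graphs:
\begin{itemize}
\item \textsc{Subgraph}$(H)$: Does a given graph contain a copy of $H$?
\item \textsc{Colored Subgraph}$(H)$: Does a given graph, colored by the vertices of $H$, contain a copy of $H$ that respects the colors?
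\end{itemize}
Both problems have circuits of size $n^{\tw(H)+O(1)}$, where $\tw(H)$ is the treewidth of $H$. Li, Razborov and Rossman proved that the colored problem requires size $n^{\Omega(\tw(H)/\log\tw(H))}$, and left open whether treewidth also governs the uncolored problem. We show that it does not. There is an absolute constant $c$ such that, for every $k$, some bipartite pattern of treewidth at least $k$ can be detected by bounded-depth circuits of size $O(n^c)$. This gives an unconditional and unbounded gap between the exponents of the two problems.
\end{abstract}

\section{Introduction}
The color coding method of Alon, Yuster and Zwick~\cite{AYZ} finds a copy of a fixed graph $H$ in an $n$-vertex graph in time $n^{\tw(H)+O(1)}$. Amano~\cite{Amano} observed that the same bound holds for the size of bounded-depth circuits. For these circuits one can prove lower bounds without any complexity assumption, and Rossman~\cite{Rossman} showed that $k$-cliques require size $\Omega(n^{k/4})$.

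Li, Razborov and Rossman~\cite{LRR} treated arbitrary patterns, in two versions:

\defproblem{\textsc{Subgraph}$(H)$}{An $n$-vertex graph $G$}{Is $H$ isomorphic to a subgraph of $G$?}

and

\defproblem{\textsc{Colored Subgraph}$(H)$}{An $n$-vertex graph $G$ and a map $\chi\colon V(G)\to V(H)$}{Is there an embedding $\varphi$ of $H$ into $G$ with $\chi(\varphi(u))=u$ for all $u\in V(H)$?}

Let $C(H)$ be the infimum of all $c$ such that the first problem has bounded-depth circuits of size $O(n^c)$. Define $\Ccol(H)$ in the same way for the second problem. Both exponents are at most $\tw(H)+1$, and it is proved in~\cite{LRR} that
$$\Ccol(H)=\Omega(\tw(H)/\log\tw(H)).$$
The lower bound carries over to $C(H)$ when $H$ is a core, that is, has no homomorphism to a proper subgraph. This gives nothing for bipartite patterns, which map to a single edge. Li, Razborov and Rossman left open whether $C(H)$ is nevertheless as large as $\tw(H)$, up to logarithmic factors. To our knowledge, it was not even known whether $C(H)$ must tend to infinity with $\tw(H)$.

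Rosenthal~\cite{Rosenthal} showed that an average-case version of the colored problem has circuits of size $n^{o(\tw(H))}$ when $H$ is a hypercube, but there the exponent still tends to infinity. The sequential counterpart of the question is the embedding conjecture of Grohe~\cite{Grohe}. In its support, W[1]-hardness was proved for bicliques by Lin~\cite{Lin}, and for grids and walls by Chen, Grohe and Lin~\cite{CGL}. That conjecture concerns algorithms with no restriction on depth, and neither answer to it would by itself settle the circuit question. Here we deal only with circuits.

\medskip\noindent\textbf{Our results.}
We answer the question of Li, Razborov and Rossman in the negative, even in its weak form. We construct bipartite 2-degenerate graphs $H_1,H_2,\ldots$ with $\tw(H_k)\geq k$ such that $C(H_k)$ is bounded by an absolute constant (Theorem~\ref{thm:main}). Table~\ref{tab} compares this with the known bounds.

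\begin{table}[ht]
\begin{center}
{\small
\begin{tabular}{|c|c|c|}
\hline
Pattern & $\Ccol(H)$ & $C(H)$\\
\hline
any, of treewidth $k$ & $\Omega(k/\log k)$~\cite{LRR} & at most $k+1$~\cite{AYZ,Amano,LRR}\\
\hline
clique on $k$ vertices & $\Theta(k)$~\cite{Rossman,LRR} & $\Theta(k)$~\cite{Rossman}\\
\hline
core of treewidth $k$ & $\Omega(k/\log k)$~\cite{LRR} & $\Omega(k/\log k)$~\cite{LRR}\\
\hline
$H_k$ & $\Omega(k/\log k)$~\cite{LRR} & $O(1)$, Thm~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Exponents of bounded-depth circuits for detecting patterns.}\label{tab}
}
\end{center}
\end{table}

The plan of the proof comes from the work of Fomin and Golovach~\cite{FG} on Euler subgraphs. They showed that finding an induced Euler subgraph with \emph{at least} $k$ vertices is fixed parameter tractable, although the exact version is W[1]-hard. If two vertices are joined by very many short disjoint paths, then a Ramsey argument assembles some solution from these paths. When this and similar kinds of abundance are absent, the treewidth is small and dynamic programming applies.

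An uncolored pattern offers a similar freedom, because a long path of the pattern may be mapped anywhere. We apply this win/win argument to each long path $e$ of $H_k$ separately. The ends of $e$ are also joined in $H_k$ by much shorter \emph{routes}. If the host graph has a well spread supply of copies of a route, then we chain these copies into a path of exactly the length of $e$, and need not search for $e$. If it does not, then either the presence of $e$ can be checked edge by edge along the route, or some vertex of the route is nearly determined by an end of $e$. The graph $H_k$ is designed so that, however these alternatives fall, what remains has a tree decomposition in which every bag is nearly determined by 34 vertices. Bounded depth rules out both greedy packing of paths and exact counting. We therefore decide between the alternatives in a constant number of parallel rounds that use only rough counts.

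Several other ingredients have known sources. Lemma~\ref{lem:walk} is a variant of Janzer's lemma on cycles without conflicts~\cite{Janzer}, and its proof follows his argument; weighted forms of that argument appear in~\cite{JS,KLLT}. The graphs $H_k$ are a variant of the layered wheels of Sintiari and Trotignon~\cite{ST}. The sets $W(v)$ in Lemma~\ref{lem:tri} are modeled on weak reachability sets~\cite{KY}, and their analysis uses the extraction of spread families known from the sunflower problem~\cite{ALWZ}. Guarded bags follow hypertree decompositions~\cite{GLS}, and Lemma~\ref{lem:local} uses a form of random separation~\cite{CCC}.

Section~\ref{sec:defs} fixes the notation and the tools from circuit complexity. Section~\ref{sec:local} shows how to replace a long path by local conditions. In Section~\ref{sec:pattern} we define the patterns, decompose them, and build the circuits.

\section{Basic definitions and preliminaries}\label{sec:defs}

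\noindent{\bf Graphs.}
Graphs are finite, undirected and simple, unless we call them multigraphs. The length of a path is its number of edges. An \emph{embedding} of $H$ into $G$ is an injective map $V(H)\to V(G)$ that sends edges to edges. For a vertex set $X$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and $N[X]=X\cup N(X)$. The host graph $G$ always has vertex set $[n]=\{1,\ldots,n\}$.

\medskip\noindent{\bf Treewidth.}
A \emph{tree decomposition} of a graph assigns vertex sets, called \emph{bags}, to the nodes of a tree. Every vertex and every edge must lie in some bag, and the bags containing a given vertex must form a subtree. The \emph{treewidth} is the least possible size of a largest bag, minus one. A graph with a $K_{k+1}$ minor has treewidth at least $k$.

\medskip\noindent{\bf Circuits.}
Circuits are non-uniform and consist of NOT gates and of AND and OR gates with unbounded fan-in. The size is the number of wires. The graph $G$ is given by its adjacency matrix, and a set or relation is represented by one wire for each possible member.

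All parameters other than $n$ are constants, and the $O$-notation may hide them. We assume throughout that $n$ is sufficiently large in terms of these constants. A family of circuits is \emph{small} if it has bounded depth and size $O(n^c)$, where $c$ is an \emph{absolute} constant. Thus the depth and the hidden factor may depend on the parameters, but the exponent may not. For example, given sets $U_0,\ldots,U_r$, a small circuit decides whether $G$ has a walk $v_0,\ldots,v_r$ with $v_i\in U_i$ for all $i$. It uses $r$ stages with $O(n^2)$ wires each.

\medskip\noindent{\bf Hashing.}
We use two standard facts, see~\cite{AYZ,FKS}.

\begin{proposition}\label{prop:color}
Let $S$ be a set of constant size. There is a family of $O(\log n)$ maps $\chi\colon[n]\to S$ such that for every injection $\varphi\colon S\to[n]$, some member satisfies $\chi(\varphi(u))=u$ for all $u\in S$.
\end{proposition}

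\begin{proof}
A random map serves a given $\varphi$ with probability $|S|^{-|S|}$, and there are at most $n^{|S|}$ injections.
\end{proof}

A prime $p$ \emph{separates} a set of integers if its elements are pairwise distinct modulo $p$.

\begin{proposition}\label{prop:prime}
Let $\eta>0$. Every $S\subseteq[n]$ of size $O(n^\eta)$ is separated by a prime $p\leq n^{3\eta}$.
\end{proposition}

\begin{proof}
The product of the positive differences of elements of $S$ is $2^{O(n^{2\eta}\log n)}$. By Chebyshev's bound, the product of the primes up to $n^{3\eta}$ is $2^{\Omega(n^{3\eta})}$. Hence one of these primes divides no difference.
\end{proof}

\medskip\noindent{\bf Approximate counting.}
Circuits of bounded depth cannot count exactly, but they can count roughly.

\begin{theorem}[\cite{AB,Stockmeyer}]\label{thm:count}
There are absolute constants $c_0,d_0$ such that for all $N\geq2$ and $t\geq1$, some circuit with $N$ inputs, depth $d_0$ and size $O(N^{c_0})$ outputs $1$ if at least $2t$ inputs are $1$, and outputs $0$ if at most $t$ inputs are $1$.
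\end{theorem}

An \emph{estimate with error $\Lambda$} for an integer $a\geq0$ is a number $\tilde a\in\{0,1,2,4,8,\ldots\}$ with $a/\Lambda\leq\tilde a\leq a$. The integers that we estimate are polynomially bounded, so an estimate has $O(\log n)$ possible values. We use one wire for each value. Any function of two estimates is then computed by a table of polylogarithmic size.

\begin{proposition}\label{prop:est}
\begin{itemize}
\item[(i)] From estimates with error $\Lambda$ for at most $n^3$ integers, a small circuit computes an estimate with error $O(\Lambda\log n)$ for their sum.
\item[(ii)] Given $G$ and sets $U_0,\ldots,U_r$, a small circuit computes an estimate with polylogarithmic error for the number of walks $v_0,\ldots,v_r$ with $v_i\in U_i$ for all $i$.
\end{itemize}
\end{proposition}

\begin{proof}
For each value $2^j$, estimate the number of terms whose estimate is $2^j$. By Theorem~\ref{thm:count}, applied with all powers of two as thresholds, this can be done with constant error. Multiply the result by $2^j$ and take the maximum over $j$. This proves (i). For (ii), apply (i) for $i=1,\ldots,r$ to estimate, for each $v\in U_i$, the number of such walks $v_0,\ldots,v_i$ ending in $v$. Then sum over $v\in U_r$.
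\end{proof}

\section{Replacing a long path by local conditions}\label{sec:local}

\subsection{Closed walks without conflicts}
The next lemma finds a closed walk whose edges use almost disjoint sets of vertices of $G$. To avoid confusion, we call the vertices of the auxiliary multigraph \emph{nodes}.

\begin{lemma}\label{lem:walk}
Let $m\geq2$, and let $\Gamma$ be a loopless multigraph with at most $N$ nodes and at least one edge. Let each node $u$ have a set $\ker(u)$ and a real number $\alpha(u)>0$. Let each edge $e$ have sets $A(e)\subseteq X(e)$ with $|X(e)|\leq s$, where $s\geq 1$. Suppose that
\begin{enumerate}
\item for each edge $e$, the kernels of its two ends are disjoint subsets of $A(e)$;
\item for each node $u$ and each $w\notin\ker(u)$, at most $\alpha(u)$ edges $e$ at $u$ have $w\in A(e)$;
\item $|E(\Gamma)|\geq\Delta\sum_u\alpha(u)$ for some $\Delta\geq100m^3sN^{1/m}$.
\end{enumerate}
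Then $\Gamma$ has a closed walk with edges $e_1,\ldots,e_{2m}$ and the following property. If $i\neq j$ and $w\in A(e_i)\cap X(e_j)$, then $e_i$ and $e_j$ are cyclically consecutive, and $w$ lies in the kernel of the node between them.
\end{lemma}

\begin{proof}
Repeatedly delete a node $u$ whose current degree is less than $\Delta\alpha(u)$. By condition~3, some edge survives. So we may assume that every node has degree $d(u)\geq\Delta\alpha(u)$.

Let $\mu_j(a,b)$ be the probability that the simple random walk from $a$ is at $b$ after $j$ steps. Then $d(a)\mu_j(a,b)=d(b)\mu_j(b,a)$. Put
$$t_j=\sum_{a,b}\mu_j(a,b)\mu_j(b,a).$$
This is the sum of the $2j$-th powers of the eigenvalues of the transition matrix. The eigenvalues are real and one of them is $1$. Hence $t_m\geq1$, and H\"older's inequality gives
$$t_{m-1}\leq N^{1/m}t_m^{1-1/m}\leq N^{1/m}t_m.$$

Give a closed walk $u_0,e_1,u_1,\ldots,e_{2m},u_{2m}=u_0$ the weight $\prod_{i=1}^{2m}1/d(u_i)$. The weight does not change under rotation or reversal, and the total weight is $t_m$. Call the walk \emph{bad} if $A(e_1)\setminus\ker(u_0)$ meets $X(e_j)$ for some $j>m$. Let $\lambda=1/(10mN^{1/m})$, and write $a=u_0$, $a'=u_1$, $b=u_m$.

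First consider the bad walks with $\mu_{m-1}(a',b)\leq\mu_m(a,b)/\lambda$. Fix the second half of the walk, which goes from $b$ to $a$. By condition~2, at most a fraction $ms/\Delta$ of the edges at $a$ can serve as $e_1$. So these walks have total weight at most
$$\sum_{a,b}\mu_m(b,a)\cdot\frac{ms}{\Delta}\cdot\frac{\mu_m(a,b)}{\lambda}=\frac{ms}{\Delta\lambda}\,t_m\leq\frac{t_m}{10m}.$$
The other bad walks satisfy $\mu_m(b,a)<\lambda\,d(a)\mu_{m-1}(a',b)/d(b)$. Since $\sum_ad(a)\mu_1(a,a')=d(a')$, their total weight is at most
$$\lambda\sum_{a,a',b}\mu_1(a,a')\,\mu_{m-1}(a',b)^2\,\frac{d(a)}{d(b)}=\lambda t_{m-1}\leq\frac{t_m}{10m}.$$
There are $4m$ rotations and reflections, and $4m\cdot t_m/(5m)<t_m$. Therefore some closed walk is not bad under any of them.

Let $w\in A(e_i)\cap X(e_j)$ for this walk, with $i\neq j$. After a rotation and possibly a reversal, we have $i=1$ and $j>m$. Then $w\in\ker(u_0)$. If $j<2m$, then $w\in A(e_{2m})\setminus\ker(u_{2m-1})$ by condition~1, and the rotation that starts with $e_{2m}$ is bad. Hence $j=2m$, as required.
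\end{proof}

\subsection{Short paths with poor ends}\label{sec:poor}
Fix integers $r\geq2$ and $h\geq1$ and an odd integer $q\geq 3$, and let $L=qr$. A pair $(x,y)$ of distinct vertices of $G$ is \emph{rich} if $G$ has $h$ internally disjoint $(x,y)$-paths of length exactly $L$. Otherwise it is \emph{poor}. For a poor pair, let $Z(x,y)$ be the set of internal vertices of a maximal family of such paths. This set has fewer than $hL$ vertices, avoids $x$ and $y$, and meets every $(x,y)$-path of length $L$. It is used only in the analysis.

A small circuit computes all rich pairs. Indeed, apply Proposition~\ref{prop:color} with $h$ disjoint sequences of $L-1$ colors. The pair $(x,y)$ is rich if and only if, for one of the colorings, each of the sequences is the color sequence of the interior of an $(x,y)$-path.

Fix also pairwise disjoint sets $V_0,\ldots,V_r\subseteq[n]$, called \emph{layers}. They are built into the circuits. A \emph{thread} is a path $v_0,\ldots,v_r$ of $G$ with $v_j\in V_j$ for all $j$.

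\begin{lemma}\label{lem:tri}
Let $0<\eta\leq1$ and $q\geq20(r+2)^2/\eta$. A small circuit computes sets $W(v)$ of size at most $n^\eta$ such that every thread $v_0,\ldots,v_r$ with poor ends satisfies at least one of the following:
\begin{itemize}
\item[(a)] $v_j\in W(v_0)\cup W(v_r)$ for some $0<j<r$;
\item[(b)] $v_r\in W(v_j)$ for all $j<r$;
\item[(c)] $v_0\in W(v_j)$ for all $j>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta=\eta/(5(r+2))$, $\Delta=n^\delta$ and $D=(2\Delta)^{r+2}$. We run $r$ independent processes, numbered $0,\ldots,r-1$. In each process a thread $v_0,\ldots,v_r$ has two \emph{owners}, and each owner has at most $r$ \emph{targets} on the thread.
\begin{itemize}
\item In process $0$ the owners are $v_0$ and $v_r$. The targets of an owner are all other vertices of the thread.
\item In process $i\geq1$ one owner is the pair $(v_0,v_r)$, with targets $v_1,\ldots,v_{r-1}$. The other owner is $v_i$, with targets $v_0$ and $v_r$.
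\end{itemize}
Process $i$ keeps a set $W_i(u)$, initially empty, for each possible owner $u$. A thread is \emph{alive} if its ends are poor and neither of its owners $u$ has a target in $W_i(u)$.

A \emph{round} works as follows. Let $\cB$ be the set of alive threads. Let $d(u)$ count those with owner $u$, and let $d(u,w)$ count those in which $w$ is a target of $u$. For all $u$ simultaneously, we add to $W_i(u)$ every $w$ with $d(u,w)>d(u)/D$. We allow other vertices $w$ to be added too, provided that $d(u,w)>d(u)/D^2$. Thus each set gains at most $rD^2$ vertices.

\medskip\noindent{\bf Claim A. }{\it A round can be performed by a small circuit.}

\begin{proof}[Proof of Claim~A]
Fix $v_0$ and $v_r$, and also $v_i$ if $i\geq1$. The alive threads with these vertices are exactly the threads through certain subsets of the layers, which can be read off from the current wires. The same holds if we prescribe one more vertex $w$. By Proposition~\ref{prop:est} we can estimate all these numbers and sum over the fixed vertices. This gives estimates $\tilde d(u)$ and $\tilde d(u,w)$ with polylogarithmic error $\Lambda$. We add $w$ to $W_i(u)$ when $\tilde d(u,w)>\tilde d(u)/(D\Lambda)$. Since $\Lambda^2\leq D$, this obeys both rules.
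\end{proof}

\noindent{\bf Claim B. }{\it Let $\cB'$ be the set of threads that are alive after the round. If $\cB\neq\emptyset$, then $|\cB'|<|\cB|/\Delta$.}

\begin{proof}[Proof of Claim~B]
Suppose that $|\cB'|\geq|\cB|/\Delta>0$, and put $\alpha(u)=d(u)/D$. For all $u$ and $w$, at most $\alpha(u)$ threads of $\cB'$ have $w$ as a target of $u$.

We apply Lemma~\ref{lem:walk} to a multigraph whose edges are threads and which has no isolated nodes. For a thread $P$ with ends $x,y$ we put $A(P)=V(P)$ and $X(P)=V(P)\cup Z(x,y)$, so $s$ is a constant. We will have $N\leq n^{r+1}$ and $q/2\leq m\leq q$. Then $N^{1/m}\leq n^{\delta/2}$, and so $\Delta\geq100m^3sN^{1/m}$. We distinguish two cases.

\medskip\noindent{\bf Case 1. $i=0$.}
Regard each thread of $\cB'$ as an edge between its ends, and let $\ker(u)=\{u\}$. We have $\sum_u\alpha(u)\leq2|\cB|/D\leq|\cB'|/\Delta$. Lemma~\ref{lem:walk} with $2m=q+1$ gives a closed walk $P_1,\ldots,P_{q+1}$. Let $x,y$ be the ends of $P_1$. The threads $P_2,\ldots,P_{q+1}$ form an $(x,y)$-path of length $qr=L$. This path meets $X(P_1)$ only in $x$ and $y$, so it avoids $Z(x,y)$, a contradiction.

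\medskip\noindent{\bf Case 2. $i\geq1$.}
We first group the threads of $\cB'$ into \emph{pieces}. Let $\Theta=2\Delta$, and consider a vertex $z\in V_i$ with $\alpha(z)>0$. While at least $\alpha(z)\Theta^{r+1}$ ungrouped threads contain $z$, choose an inclusion-maximal set $T\ni z$ that is contained in at least $\alpha(z)\Theta^{r+2-|T|}$ ungrouped threads. All ungrouped threads containing $T$ form a new piece $\pi$. We put $\ker(\pi)=T$ and $\alpha(\pi)=|\pi|/\Theta$.

By maximality, each $w\notin T$ lies on at most $\alpha(\pi)$ threads of $\pi$. As $|T|\leq r+1$, we have $|\pi|>\alpha(z)$, and hence $T$ contains no vertex of $V_0\cup V_r$. Distinct pieces have distinct kernels, so there are at most $n^{r-1}$ pieces. The number of threads left ungrouped is at most
$$\Theta^{r+1}\sum_z\alpha(z)=\frac{\Theta^{r+1}|\cB|}{D}=\frac{|\cB|}{2\Delta}\leq\frac{|\cB'|}{2}.$$
So the set $\cB''$ of grouped threads has size at least $|\cB|/(2\Delta)$.

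Regard each thread of $\cB''$ as an edge between its piece and its pair of ends $\tau=(x,y)$, and let $\ker(\tau)=\{x,y\}$. Conditions 1 and 2 of Lemma~\ref{lem:walk} hold. So does condition~3, because
$$\sum_\pi\alpha(\pi)+\sum_\tau\alpha(\tau)\leq\frac{|\cB''|}{2\Delta}+\frac{|\cB|}{D}\leq\frac{|\cB''|}{\Delta}.$$
With $m=q$ we obtain a closed walk
$$\tau_0,P_1,\pi_1,P_1',\tau_1,P_2,\pi_2,P_2',\ldots,P_q,\pi_q,P_q',\tau_q=\tau_0,$$
where $\tau_j=(x_j,y_j)$. The threads $P_j$ and $P_j'$ have the same vertex in $V_i$, so we can switch from one to the other there. For odd $j$, this gives a thread $R_j$ with ends $x_{j-1}$ and $y_j$. For even $j$, it gives a thread $R_j$ with ends $x_j$ and $y_{j-1}$. Since $q$ is odd, $R_1,\ldots,R_q$ form a walk of length $L$ through $x_0,y_1,x_2,\ldots,x_{q-1},y_q=y_0$.

This walk is a path. Indeed, $P_1,\ldots,P_q$ are pairwise disjoint, so the listed vertices are distinct. Moreover, for $j\neq j'$ the sets $V(P_j)\cup V(P_j')$ and $V(P_{j'})\cup V(P_{j'}')$ can meet only in $V_0\cup V_r$.

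Hence the path contains a vertex $w\in Z(x_0,y_0)$. Note that $w\in X(P_1)\cap X(P_q')$. Every other thread of the closed walk meets $X(P_1)$ only in kernels that are subsets of $V(P_1)$, so $w\in V(P_1)$. But then $w\in A(P_1)\cap X(P_q')\subseteq\{x_0,y_0\}$, a contradiction.
\end{proof}

There are at most $n^{r+1}$ threads. By Claim~B, none is alive after $\lfloor(r+1)/\delta\rfloor+1$ rounds. This is a constant number of rounds, so the circuit is small and every set $W_i(u)$ has size $O(D^2)=O(n^{2\eta/5})$. We now define the sets $W(v)$.
\begin{itemize}
\item For $x\in V_0$, take the union of $W_0(x)$ and all $W_i(x,y)$ with $i\geq1$ and $y\in W_0(x)\cap V_r$.
\item For $y\in V_r$, take the union of $W_0(y)$ and all $W_i(x,y)$ with $i\geq1$ and $x\in W_0(y)\cap V_0$.
\item For $z\in V_i$ with $0<i<r$, take the union of $W_i(z)$ and all $W_0(w)$ with $w\in W_i(z)$.
\end{itemize}
Vertices outside the layers get the empty set. All these sets have size $O(n^{4\eta/5})\leq n^\eta$.

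Consider a thread with poor ends $x=v_0$ and $y=v_r$ that violates (a). It is not alive at the end of process $0$, so $y\in W_0(x)$ or $x\in W_0(y)$. Suppose that $y\in W_0(x)$, and let $0<i<r$. Then $W_i(x,y)\subseteq W(x)$, so this set contains no internal vertex of the thread. The thread is not alive at the end of process $i$, and therefore $x\in W_i(v_i)$ or $y\in W_i(v_i)$. In both cases $y\in W(v_i)$, and (b) holds. In the same way, $x\in W_0(y)$ implies (c).
\end{proof}

We use Lemma~\ref{lem:tri} to certify a property of the ends of a thread by looking only at its individual edges.

\begin{lemma}\label{lem:local}
Let $0<\varepsilon\leq1$ and $q\geq80(r+2)^3/\varepsilon$. Suppose that, in addition to $G$, we are given a set of \emph{admissible} pairs in $V_0\times V_r$ that includes all rich pairs in $V_0\times V_r$. A small circuit computes sets $W(v)$ of size at most $n^\varepsilon$ and a list of at most $n^\varepsilon$ sets $F\subseteq E(G)$ such that
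\begin{itemize}
\item[(i)] if all edges of a thread lie in one set $F$ of the list, then its ends are admissible;
\item[(ii)] if a thread has admissible ends $x,y$ and no internal vertex in $W(x)\cup W(y)$, then all its edges lie in one set $F$ of the list.
\end{itemize}
\end{lemma}

\begin{proof}
Take the sets $W(v)$ from Lemma~\ref{lem:tri} with $\eta=\varepsilon/(4(r+2))$. The list has three kinds of sets. Below, $p$ ranges over the primes up to $n^{3\eta}$, and all residues are modulo $p$.

A set of the first kind is indexed by $p$ and a residue $\rho$. For $v\in V_j$ with $j<r$, let $\psi(v)$ be the least element of $W(v)$ with residue $\rho$, if there is one. For $v\in V_r$, let $\psi(v)=v$. The set $F$ consists of the edges $uv$ with $u\in V_j$ and $v\in V_{j+1}$ such that $\psi(u)$ and $\psi(v)$ are defined and equal. For $j=0$ we also require that $(u,\psi(u))$ is admissible. A thread in $F$ has $\psi(v_0)=v_r$, so its ends are admissible. Sets of the second kind are defined in the same way, with the order of the layers reversed.

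A set of the third kind is indexed by $p$, residues $\rho_0,\ldots,\rho_r$, and two indices $i<r$ and $i'>0$. Let
$$J=\{(0,j),(r,j)\mid 0<j<r\}\cup\{(i,r),(i',0)\}.$$
Call $v\in V_j$ \emph{allowed} if it has residue $\rho_j$ and, for every $j'$ with $(j,j')\in J$, no element of $W(v)$ has residue $\rho_{j'}$. The set $F$ consists of the edges between allowed vertices in consecutive layers. A thread in $F$ violates (a), (b) and (c) of Lemma~\ref{lem:tri}. So its ends are rich, and hence admissible.

This proves (i). The list has length at most $2n^{6\eta}+r^2n^{3\eta(r+2)}\leq n^\varepsilon$. Its indices do not depend on $G$, and a small circuit computes all its sets.

Now let $v_0,\ldots,v_r$ be a thread as in (ii). By Proposition~\ref{prop:prime}, some $p$ separates $\bigcup_j(\{v_j\}\cup W(v_j))$. If the thread satisfies (b), then it lies in the set of the first kind given by $p$ and the residue of $v_r$. If it satisfies (c), then it lies in a set of the second kind. Otherwise there are $i<r$ and $i'>0$ with $v_r\notin W(v_i)$ and $v_0\notin W(v_{i'})$. Then the thread lies in the set of the third kind given by $p$, $i$, $i'$ and the residues of $v_0,\ldots,v_r$.
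\end{proof}

\section{Patterns of large treewidth}\label{sec:pattern}

\subsection{The construction}
Fix $k\geq1$, and let $\varepsilon=3^{-k-5}$. The graph $H_k$ has \emph{levels} $0,\ldots,k$. A level with a larger index is called \emph{deeper}. We build $H_k$ as follows.
\begin{itemize}
\item Level $\ell$ has \emph{branch vertices} $(\ell,i)$ for $0\leq i\leq3^\ell$. The vertex $v=(\ell,i)$ has the \emph{center} $i\cdot3^{-\ell}$ and the \emph{interval}
$$I(v)=\big[(3i-1)3^{-\ell-1},\,(3i+1)3^{-\ell-1}\big].$$
\item For $0\leq i<3^\ell$, join $(\ell,i)$ to $(\ell,i+1)$ by a path of length $L_\ell$, called an \emph{ear}. Its internal vertices are new and belong to level $\ell$. The \emph{gap} of the ear is the open interval between the intervals of its ends.
\item Join a branch vertex $u$ to a deeper branch vertex $v$ by an edge, called a \emph{link}, whenever the center of $v$ is an endpoint of $I(u)$.
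\end{itemize}
The lengths are chosen starting from the deepest level. Let $L_k=3$. For $\ell<k$, let $N_\ell$ be the number of vertices on levels deeper than $\ell$, and let $L_\ell$ be the product of all odd positive integers up to $100(N_\ell+3)^3/\varepsilon$.

The endpoints of the intervals of level $\ell$ have denominator exactly $3^{\ell+1}$, and intervals of the same level are disjoint. So no two intervals have a common endpoint.

\begin{proposition}\label{prop:basic}
The graph $H_k$ is bipartite and $2$-degenerate, and $\tw(H_k)\geq k$.
\end{proposition}

\begin{proof}
A link joins $(\ell,i)$ to a vertex $(\ell',3^{\ell'-\ell-1}(3i\pm1))$. Thus every link and every ear joins branch vertices whose second coordinates have opposite parities. All ears have odd length, so $H_k$ is bipartite.

The internal vertices of ears have degree two. The links form a forest, since each branch vertex is linked to at most one vertex of a smaller level. Hence $H_k$ is 2-degenerate.

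Finally, each level is a path, and $(\ell,0)$ has a neighbor on every deeper level. So $H_k$ has a $K_{k+1}$ minor.
\end{proof}

A \emph{route} for an ear $e$ is a path between the ends of $e$ whose internal vertices all lie on deeper levels than $e$. If $e$ is on level $\ell$, then the length $r$ of a route is odd and $3\leq r\leq N_\ell+1$. By the choice of $L_\ell$,
\begin{equation}\label{eq:q}
L_\ell/r\ \text{ is an odd integer and }\ L_\ell/r\geq80(r+2)^3/\varepsilon.
\end{equation}

\subsection{Guarded tree decompositions}
Let $H'$ be obtained from $H_k$ by deleting the internal vertices of some ears on levels $0,\ldots,k-1$. We call these ears \emph{dropped} and all others \emph{kept}. A \emph{blocker} for a kept ear $e$ is a set $B_e$ of vertices of $H'$, all deeper than $e$, that meets every route for $e$ contained in $H'$.

Suppose that every kept ear has been given a blocker. We call $X\subseteq V(H')$ \emph{guarded} if there is a set $A\subseteq V(H')$ such that $|A|\leq34$, $|X\setminus A|\leq13k$, and each vertex of $X\setminus A$ lies in $B_e$ for a kept ear $e$ with both ends in $A$.

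\begin{lemma}\label{lem:decomp}
For every choice of dropped ears and blockers, $H'$ has a tree decomposition in which all bags are guarded.
\end{lemma}

\begin{proof}
An irrational point $\xi\in[0,1]$ lies, on each level, either in the interval of exactly one branch vertex or in the gap of exactly one ear. We say that $\xi$ \emph{crosses} this vertex or ear. A \emph{cut at $\xi$ from level $\ell$} is a set that consists of
\begin{itemize}
\item every branch vertex of level at least $\ell$ crossed by $\xi$, and
\item one vertex, possibly an end, of every kept ear of level at least $\ell$ crossed by $\xi$.
\end{itemize}

\noindent{\bf Claim A. }{\it If $S$ is a cut at $\xi$ from level $\ell$, then no path of $H'-S$ on levels at least $\ell$ joins two branch vertices whose centers are on different sides of $\xi$.}

\begin{proof}[Proof of Claim~A]
Such a path contains a kept ear or a link whose ends have centers on different sides of $\xi$. In the case of an ear, $\xi$ crosses the ear or one of its ends. In the case of a link, $\xi$ lies between the center of some end $u$ and an endpoint of $I(u)$, so it crosses $u$. In both cases the path meets $S$.
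\end{proof}

\noindent{\bf Claim B. }{\it For every ear $e$ of level $\ell$ there are an irrational point $\xi_e$ in its gap and a cut $S_e$ at $\xi_e$ from level $\ell$ such that, for some kept ear $f$, the set $S_e$ consists of one end of $f$ and at most $k$ vertices of $B_f$.}

\begin{proof}[Proof of Claim~B]
Suppose first that $e$ is kept, and let $x,y$ be its ends. For each level $j>\ell$, consider the components of the subgraph of $H'-B_e$ induced by level $j$. The \emph{span} of a component that has branch vertices is the smallest closed interval containing their intervals. Spans of the same level are disjoint.

If some irrational point of the gap of $e$ lies in no span, then every deeper branch vertex or kept ear that it crosses meets $B_e$. We take this point as $\xi_e$ and choose $f=e$, using $x$ on level $\ell$.

Otherwise the spans cover the closure of the gap, since they are closed and finitely many. We show that this is impossible. Suppose that the span of a component $R$ of level $j$ contains an endpoint of $I(u)$, where $u$ has a smaller level. This endpoint is a multiple of $3^{-j}$, so it is the center of a branch vertex of $R$. Hence $u$ has a neighbor in $R$.

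Now take the inclusion-maximal spans. If two of them intersect, then the deeper one contains an endpoint of the other, and so their components are adjacent. The two endpoints of the gap are endpoints of $I(x)$ and $I(y)$, and they are connected by a chain of intersecting maximal spans. Therefore $H'-B_e$ contains a route for $e$, contrary to the choice of $B_e$.

If $e$ is dropped, then $\ell<k$, and the gap of $e$ contains the gap of an ear $e'$ of level $\ell+1$. By downward induction on the level, we may take $\xi_e=\xi_{e'}$ and $S_e=S_{e'}$.
\end{proof}

We select some of these points. Let $\Xi_{-1}=\{-\infty,+\infty\}$. For $\ell=0,\ldots,k$, obtain $\Xi_\ell$ from $\Xi_{\ell-1}$ by going through the ears $e$ of level $\ell$, and adding $\xi_e$ whenever it is at distance at least $3^{-\ell}$ from all current points. When $\xi_e$ is added, we set $S(\xi_e)=S_e$. Let also $S(\pm\infty)=\emptyset$ and $\Xi_{k+1}=\Xi_k$. Distinct points of $\Xi_\ell$ are at distance at least $3^{-\ell}$.

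A \emph{slab of level $\ell$}, where $-1\leq \ell\leq k$, is an open interval between consecutive points of $\Xi_\ell$. For such a slab $\sigma=(a,b)$, define three sets:
\begin{itemize}
\item $T(\sigma)$ is the set of branch vertices of level $\ell$ with center in $\sigma$;
\item $U(\sigma)$ is the set of branch vertices of levels less than $\ell$ whose interval has an endpoint in $\sigma\cap[0,1]$;
\item $M(\sigma)$ is the union of $T(\sigma)$, $U(\sigma)$ and all $S(\xi)$ with $\xi\in\Xi_{\ell+1}$ and $a\leq\xi\leq b$.
\end{itemize}

The set $M(\sigma)$ is guarded. For $\ell=-1$ it is a single cut, so let $\ell\geq0$. Every subinterval of $[0,1]$ longer than $\frac43\cdot3^{-\ell}$ contains the gap of an ear of level $\ell$. Hence $\sigma\cap[0,1]$ has length at most $\frac{10}3\cdot3^{-\ell}$, as otherwise one more point would have been added to $\Xi_\ell$. It follows that $\sigma\cap[0,1]$ contains at most $4$ multiples of $3^{-\ell}$ and at most $11$ points of $\Xi_{\ell+1}$. So $|T(\sigma)|\leq4$, $|U(\sigma)|\leq4$, and $M(\sigma)$ involves at most $13$ cuts. We let $A$ consist of $T(\sigma)$, $U(\sigma)$ and the ends of the at most $13$ ears $f$ given by Claim~B.

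From now on, neighborhoods are taken in $H'$. A \emph{region} of a slab $\sigma=(a,b)$ of level $\ell$ is a connected set $R$ of vertices of $H'$ on levels at least $\ell$ such that all its branch vertices have centers in $\sigma$ and
$$N(R)\subseteq S(a)\cup S(b)\cup U(\sigma).$$
We prove by downward induction on $\ell$ that, for every region $R$, the graph induced by $N[R]$ has a tree decomposition with guarded bags, one of which contains $N(R)$. This implies the lemma, because each component of $H'$ is a region of the slab of level $-1$.

Take $M(\sigma)\cap N[R]$ as the root bag. It contains $N(R)$, and it contains $N(R')$ for every component $R'$ of $R\setminus M(\sigma)$. It suffices to attach, for each $R'$, a decomposition of $N[R']$ at a bag containing $N(R')$. If $R'$ has no branch vertex, then it is a subpath of the interior of an ear, and bags of size at most four suffice.

Suppose that $R'$ has a branch vertex. It has no branch vertex of level $\ell$, because it avoids $T(\sigma)$. Being connected, it has no vertex of level $\ell$ at all. In particular, $\ell<k$. By Claim~A, the centers of its branch vertices lie in a single slab $\sigma'=(a',b')\subseteq\sigma$ of level $\ell+1$. We check that $R'$ is a region of $\sigma'$.

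Let $z\in N(R')$. If $z$ has level at most $\ell$, then it is linked to a branch vertex of $R'$, so $z\in U(\sigma')$. Otherwise $z\in S(\xi)$ for some $\xi\in\Xi_{\ell+1}$. Suppose that $z\notin S(a')\cup S(b')$. Then $\xi\neq a',b'$, so $\xi$ is at distance at least $3^{-\ell-1}$ from $\sigma'$. Moreover, $\xi$ crosses $z$ or an ear containing $z$.
\begin{itemize}
\item If $z$ is a branch vertex, then its center is at distance less than $3^{-\ell-1}$ from $\xi$, and so lies outside $\sigma'$. The connected set $R'\cup\{z\}$ then contradicts Claim~A for $a'$ or $b'$.
\item If $z$ is an internal vertex of an ear, then $R'$ contains an end of this ear. The center of this end is at distance less than $3^{-\ell-1}$ from $\xi$, although it lies in $\sigma'$. This is again a contradiction.
\end{itemize}
Thus $R'$ is a region of $\sigma'$, and the induction hypothesis applies.
\end{proof}

\subsection{The circuits}
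We now combine Lemmas~\ref{lem:local} and~\ref{lem:decomp}.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for every $k\geq1$, \textsc{Subgraph}$(H_k)$ has bounded-depth circuits of size $O(n^c)$. In particular, $C(H_k)\leq c$ while $\tw(H_k)\geq k$.
\end{theorem}

\begin{proof}
Let $h=|V(H_k)|$. The circuit is an OR over the $O(\log n)$ colorings $\chi\colon[n]\to V(H_k)$ of Proposition~\ref{prop:color}. Fix one of them, and write $V_u=\chi^{-1}(u)$. We build a small circuit that accepts if $G$ has an embedding $\varphi$ of $H_k$ with $\varphi(u)\in V_u$ for all $u$, and rejects if $G$ has no copy of $H_k$ at all. This suffices.

\medskip\noindent{\bf Preprocessing.}
Let $e$ be an ear of level $\ell$ with ends $x,y$. Rich pairs for $e$ are defined as in Section~\ref{sec:poor}, with this value of $h$ and with $L=L_\ell$. Call a pair in $V_x\times V_y$ \emph{admissible for $e$} if it is rich, or if it is joined by a path whose internal vertices have, in order, the internal vertices of $e$ as their colors. A small circuit computes these pairs.

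For each route $Q=u_0,\ldots,u_r$ for $e$, where $u_0=x$ and $u_r=y$, apply Lemma~\ref{lem:local} to the layers $V_{u_0},\ldots,V_{u_r}$ with $q=L_\ell/r$. This is possible by~(\ref{eq:q}). We obtain sets $W_Q(v)$ and a list of edge sets. Let $W_e(v)$ be the union of $W_Q(v)$ over all routes $Q$ for $e$. The number of routes is a constant, so $|W_e(v)|=O(n^\varepsilon)$.

\medskip\noindent{\bf Plans.}
A \emph{plan} consists of
\begin{itemize}
\item a set of dropped ears, which defines $H'$;
\item for each dropped ear $e$, a route $Q_e$ contained in $H'$ and the index of a set $F_e$ in the list of $Q_e$;
\item for each kept ear $e$, a blocker $B_e$.
\end{itemize}
Plans do not depend on $G$. There are fewer than $3^{k+1}$ ears and each list has length at most $n^\varepsilon$, so there are $O(n)$ plans.

A \emph{solution} of a plan is a map $\psi\colon V(H')\to[n]$ such that $\psi(u)\in V_u$ for all $u$, the edges of $H'$ go to edges of $G$, and the edges of each $Q_e$ go to edges in $F_e$. The solution is \emph{tight} if $\psi(z)\in W_e(\psi(x))\cup W_e(\psi(y))$ for every kept ear $e$ with ends $x,y$ and every $z\in B_e$.

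\medskip\noindent{\bf Claim A. }{\it If some plan has a solution, then $G$ contains $H_k$.}

\begin{proof}[Proof of Claim~A]
A solution $\psi$ is an embedding of $H'$, since the color classes are disjoint. For each dropped ear $e$, the path $\psi(Q_e)$ is a thread with all edges in $F_e$. By Lemma~\ref{lem:local}(i), its ends are admissible for $e$.

First add the dropped ears whose ends are mapped to a pair that is not rich. Each of them has a path in its own colors, and these paths are internally disjoint from each other and from the image of $\psi$. Then add the remaining dropped ears one at a time. At each step fewer than $h$ vertices are in use, and we have $h$ internally disjoint paths of the right length. So the interior of one of them is unused.
\end{proof}

\noindent{\bf Claim B. }{\it If $G$ has an embedding $\varphi$ of $H_k$ with $\varphi(u)\in V_u$ for all $u$, then some plan has a tight solution.}

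\begin{proof}[Proof of Claim~B]
The ears of level $k$ have no routes, so we keep them with empty blockers. Process the levels $k-1,\ldots,0$ in this order. When we reach an ear $e$ with ends $x,y$, the deeper part of $H'$ is already fixed. Let $B_e$ be the set of vertices $z$ of this part with $\varphi(z)\in W_e(\varphi(x))\cup W_e(\varphi(y))$. If $B_e$ meets every route for $e$ through this part, then we keep $e$, with blocker $B_e$.

Otherwise we drop $e$, and let $Q_e$ be a route through this part that avoids $B_e$. The path $\varphi(e)$ shows that the ends of the thread $\varphi(Q_e)$ are admissible for $e$. By Lemma~\ref{lem:local}(ii), the edges of this thread lie in one set $F_e$ of the list. The restriction of $\varphi$ to $H'$ is a tight solution of the resulting plan.
\end{proof}

It remains to build, for a fixed plan, a small circuit that accepts if there is a tight solution and rejects if there is no solution. The OR of these circuits over all plans is then the circuit that we need for $\chi$.

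\medskip\noindent{\bf Dynamic programming.}
Take a rooted tree decomposition of $H'$ from Lemma~\ref{lem:decomp}. It has constant size and does not depend on $G$. For each bag $X$, fix a set $A$ showing that $X$ is guarded. For each $z\in X\setminus A$, fix a kept ear $e(z)$ with both ends in $A$ and $z\in B_{e(z)}$.

A \emph{code} for $X$ consists of a map $\gamma\colon A\to[n]$, a prime $p\leq n^{3\varepsilon}$, and a residue $\rho_z$ modulo $p$ for each $z\in X\setminus A$. The number of codes is at most
$$n^{34+3\varepsilon(13k+1)}\leq n^{35}.$$
A code describes the following map on $X$. On $X\cap A$ it agrees with $\gamma$. It sends $z\in X\setminus A$ to the least element with residue $\rho_z$ in $W_{e(z)}(\gamma(x))\cup W_{e(z)}(\gamma(y))$, where $x,y$ are the ends of $e(z)$. The code is \emph{valid} if all these elements exist and the map meets the requirements of a solution for the vertices and edges inside $X$. A small circuit computes, for every code, its map and whether it is valid.

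Going from the leaves to the root, we \emph{mark} a valid code for $X$ if each child bag $X'$ has a marked code whose map agrees with its map on $X\cap X'$. We accept if a code for the root is marked. This takes a constant number of stages, and each stage compares $O(n^{70})$ pairs of codes with $O(n)$ wires per pair.

If we accept, then the maps of suitable marked codes combine into a solution. This is because every vertex and edge of $H'$ lies in a bag, and the bags containing a vertex form a subtree. Conversely, let $\psi$ be a tight solution and let $X$ be a bag. Take $\gamma=\psi|_A$. By Proposition~\ref{prop:prime}, some prime $p\leq n^{3\varepsilon}$ separates the union of the constantly many sets $W_{e(z)}(\gamma(\cdot))$ involved. With $\rho_z$ the residue of $\psi(z)$, we get a valid code that describes $\psi|_X$. All these codes are marked, so we accept.

Every exponent that occurs in the construction is an absolute constant, and the theorem follows.
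\end{proof}

We have not tried to optimize $c$. The depth of our circuits grows with $k$, as the definition of $C(H)$ permits. The patterns $H_k$ are very large compared with their treewidth, and their maximum degree grows with $k$. Our argument does not decide whether $C(H)$ tends to infinity with $\tw(H)$ for patterns of bounded degree.

\end{document}
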